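# Optimal growth of fidelity susceptibility in the quantum Ising model: Arbitrary couplings, system size, and energy scales

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the ground-state fidelity susceptibility $\chi$ of a transverse-field Ising ring of $N$ spins with arbitrary ferromagnetic couplings and arbitrary local fields, whose overall strength is $g$. The exact expression known for the uniform ring turns out to be the equality case of a closed-form inequality valid for every ring. The uniform peak value, $g^2\chi=N(N-1)/32$, is far from the largest possible. We prove that $g^2\chi\le N(N-1)(2N-1)/48$ for all rings and that half of this value can be approached. If the couplings and the fields each vary by at most a factor $K$, the largest value of $g^2\chi$ is of order $N^2\min\{N,\sqrt{1+N\ln K}\}$, uniformly in $N$ and $K$. Any fixed $K>1$ therefore raises the optimal exponent from $2$ to $5/2$. We also bound $g^2\chi$ by $N^2$ times the logarithm of the inverse gap.

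## I. Introduction

At a quantum phase transition the ground state $|\psi(g)\rangle$ is reorganized within a narrow range of a control parameter $g$ [1]. The overlap of neighbouring ground states detects this without reference to an order parameter [2]. Its expansion

$$|\langle\psi(g)|\psi(g+\delta)\rangle|=1-\chi(g)\frac{\delta^2}{2}+O(\delta^3)\tag{1}$$

defines the fidelity susceptibility $\chi$. Since $4\chi$ is the quantum Fisher information, it also determines how well $g$ can be estimated from the state.

Exact finite-size results are concentrated on uniform systems. Damski found a closed form for the Ising ring with an even number of spins [3], and Damski and Rams completed it to all sizes and fields [4]. Later work treated the XY ring [5], nonzero temperature [6], and several boundary conditions in the continuum limit [7]. At the Ising critical point, these ground-state results give $\chi\sim N^2$.

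Much less is known when the couplings depend on position. Disordered chains have been studied numerically [8]. The general estimate of $\chi$ by the variance of the driving term divided by the squared gap [9] is of little use, because an inhomogeneous chain can have an exponentially small gap. We determine here how large $\chi$ can be for arbitrary couplings.

## II. Model

We consider a ring of $N>2$ spins with the Hamiltonian

$$\hat H(g)=-\sum_{i=1}^N\left(J_i\sigma^x_i\sigma^x_{i+1}+gh_i\sigma^z_i\right),\qquad J_i,h_i,g>0,\tag{2}$$

where indices are taken modulo $N$. The natural quantity is $g^2\chi$, the susceptibility with respect to $x=\ln g$, which does not depend on the units of $h_i$. For $J_i=h_i=1$, the result of Ref. [4] is

$$g^2\chi=\frac{N^2}{16}\frac{g^N}{(g^N+1)^2}+\frac{N}{16}\frac{g^N-g^2}{(g^N+1)(g^2-1)}.\tag{3}$$

It peaks at $g=1$, where it equals $N(N-1)/32$.

To measure the departure from uniformity, we call a ring $K$-modulated if

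$$\max_iJ_i\le K\min_iJ_i,\qquad\max_ih_i\le K\min_ih_i .$$

Let $\mathcal M(N,K)$ be the supremum of $g^2\chi(g)$ over all such rings and all $g>0$. Equation (3) covers $K=1$, and $K=\infty$ means no restriction.

Our main result is that there is an absolute constant $c>0$ such that, for all $N>2$ and all $K\ge1$,

$$\boxed{\;c\,N^2\min\left\{N,\sqrt{1+N\ln K}\right\}\le\mathcal M(N,K)\le7\,N^2\min\left\{N,\sqrt{1+N\ln K}\right\}.\;}\tag{4}$$

Section III reduces the problem to an $N\times N$ matrix. Section IV extends Eq. (3) to an inequality for all rings and proves two further bounds. Section V and the appendices establish Eq. (4) and determine $\mathcal M(N,\infty)$ to within a factor of two.

## III. Diagonalization

The material in this section is standard [10, 11]. We include it to fix the parity sector and the notation.

**Parity.** In the $\sigma^x$ basis the off-diagonal entries of $\hat H$ are nonpositive and connect all configurations. By the Perron–Frobenius theorem the ground state is unique and has positive amplitudes. The parity $\hat P=\prod_i\sigma^z_i$ permutes the basis vectors, so the ground state has $\hat P=+1$.

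**Quadratic form.** Introduce the Majorana operators $a_i=\sigma^x_i\prod_{j<i}\sigma^z_j$ and $b_i=\sigma^y_i\prod_{j<i}\sigma^z_j$. On the subspace $\hat P=+1$,

$$\hat H=\mathrm i\sum_{ij}a_iZ_{ij}b_j,\qquad Z=D+S,\qquad D=\operatorname{diag}(gh_i).\tag{5}$$

The nonzero entries of $S$ are $S_{i+1,i}=-J_i$ for $i<N$ and $S_{1N}=J_N$. Hence

$$\det Z=g^N\prod_ih_i+\prod_iJ_i>0 .$$

Take a real singular value decomposition $Z=U\epsilon V^T$ with $\epsilon_1\ge\dots\ge\epsilon_N>0$. Then $\hat H=\mathrm i\sum_k\epsilon_k\alpha_k\beta_k$, where $\alpha=U^Ta$ and $\beta=V^Tb$. The state with $\mathrm i\alpha_k\beta_k=-1$ for all $k$ has parity $\det U\det V=+1$, so it is the ground state. The gap within its parity sector is $\Delta=2(\epsilon_{N-1}+\epsilon_N)$.

**Susceptibility.** Put $d=U^TDV$. Since $\beta_q|\psi\rangle=\mathrm i\alpha_q|\psi\rangle$, the part of $\partial_x\hat H|\psi\rangle$ orthogonal to $|\psi\rangle$ is

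$$-\sum_{k<q}(d_{kq}-d_{qk})\,\alpha_k\alpha_q|\psi\rangle .$$

The states in this sum are orthonormal and have excitation energies $2(\epsilon_k+\epsilon_q)$. First-order perturbation theory gives

$$g^2\chi=\frac14\sum_{k<q}\frac{(d_{kq}-d_{qk})^2}{(\epsilon_k+\epsilon_q)^2}.\tag{6}$$

We will also use the symmetric matrix

$$\mathsf A(x)=e^{-x/2}\begin{pmatrix}0&Z\\Z^T&0\end{pmatrix}.$$

It describes a cycle of $2N$ sites $a_1,b_1,a_2,b_2,\dots$. Its bonds alternate between field bonds of modulus $h_ie^{x/2}$ and exchange bonds of modulus $J_ie^{-x/2}$.

In the eigenbasis of an invertible symmetric matrix with eigenvalues $\lambda_a$, the derivative of its sign is

$$(\partial\operatorname{sgn}\mathsf A)_{ab}=\frac{2(\partial\mathsf A)_{ab}}{|\lambda_a|+|\lambda_b|}\quad\text{if }\lambda_a\lambda_b<0,\tag{7}$$

and zero otherwise. Equation (6) is therefore equivalent to

$$g^2\chi=\frac1{16}\left\|\partial_x\operatorname{sgn}\mathsf A\right\|_F^2.\tag{8}$$

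Here $\|\cdot\|_F$ is the Frobenius norm. We write $\|\cdot\|$ for the operator norm.

## IV. Fidelity susceptibility

Let $\kappa=\prod_iJ_i/(gh_i)$, and let $\Omega$ be the largest of the numbers $J_i$ and $gh_i$. For every ring (2) and every $g>0$ we find

$$g^2\chi\le\frac{1}{16(1+\kappa)^2}\left[N(N-1)\kappa+\frac12\sum_{i=1}^N\sum_{n=1}^{N-1}\left(\prod_{l=i}^{i+n-1}\frac{J_l^2}{g^2h_l^2}+\prod_{l=i}^{i+n-1}\frac{J_l^2}{g^2h_{l+1}^2}\right)\right],\tag{9}$$

$$g^2\chi\le\frac{N(N-1)(2N-1)}{48},\tag{10}$$

$$g^2\chi\le\frac{N^2}{4}\log_2\frac{16\,\Omega}{\Delta}.\tag{11}$$

We comment on these bounds before deriving them.

First, equality holds in Eq. (9) if and only if all $J_i$ are equal and all $h_i$ are equal. For $J_i=h_i=1$ its right-hand side is

$$\frac{N}{16(1+g^{-N})^2}\left[(N-1)g^{-N}+\sum_{n=1}^{N-1}g^{-2n}\right],$$

which sums to Eq. (3). The result of Ref. [4] is thus contained in Eq. (9), for even and odd $N$ alike.

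Second, the products in Eq. (9) can be exponentially large for a strongly modulated ring, whereas Eq. (10) does not involve the couplings at all. Equation (11) shows that a polynomially small $\Delta/\Omega$ allows at most $g^2\chi=O(N^2\ln N)$.

Third, Eqs. (10) and (11) extend to open chains by letting $J_N\to0$. Negative fields are covered by conjugating with $\sigma^x_i$. The ground-state parity is then the sign of $\prod_igh_i$, in agreement with the rule of Ref. [4].

**Closed-form bound.** Define $R=Z^{-1}D$ and $\tilde R=DZ^{-1}$. In the bases $V$ and $U$, respectively, their entries are $d_{kq}/\epsilon_k$ and $d_{kq}/\epsilon_q$. For each pair $k<q$,

$$\left(\frac{d_{kq}}{\epsilon_k}-\frac{d_{qk}}{\epsilon_q}\right)^2+\left(\frac{d_{kq}}{\epsilon_q}-\frac{d_{qk}}{\epsilon_k}\right)^2\ge\frac{(d_{kq}-d_{qk})^2}{2}\left(\frac1{\epsilon_k}+\frac1{\epsilon_q}\right)^2\ge\frac{8(d_{kq}-d_{qk})^2}{(\epsilon_k+\epsilon_q)^2}.$$

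Summing over the pairs gives

$$64\,g^2\chi\le\|R-R^T\|_F^2+\|\tilde R-\tilde R^T\|_F^2 .$$

The matrix $Y=-D^{-1}S$ is a weighted cyclic shift with $Y^N=-\kappa$. Therefore $R=(1-Y)^{-1}=(1+\kappa)^{-1}\sum_{n=0}^{N-1}Y^n$, and

$$\|R\|_F^2=\frac{N+\sum_{n=1}^{N-1}\|Y^n\|_F^2}{(1+\kappa)^2},\qquad\operatorname{Tr}R^2=\frac{N-N(N-1)\kappa}{(1+\kappa)^2}.$$

The same formulas hold for $\tilde R$ with $Y=-SD^{-1}$. Since $\|R-R^T\|_F^2=2\|R\|_F^2-2\operatorname{Tr}R^2$, Eq. (9) follows.

Both inequalities for a pair are equalities exactly when $\epsilon_k=\epsilon_q$ or $d_{kq}=d_{qk}=0$. So Eq. (9) is an equality exactly when $d$ commutes with $\epsilon$.

If it does, the diagonal matrices $D^TD$ and $S^TS$ commute with $Z^TZ$. The entries of $Z^TZ$ between neighbours are nonzero, so the $h_i$ are equal and the $J_i$ are equal. Conversely, for a uniform ring $Z$ is normal and $d\propto U^TV$ commutes with $\epsilon$.

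**An inequality for minors.** The remaining bounds start from a consequence of Eq. (6):

$$g^2\chi\le\frac12\sum_{k\ne q}\frac{d_{kq}^2}{(\epsilon_k+\epsilon_q)^2}.\tag{12}$$

Let $e_m$ be the $m$-th elementary symmetric polynomial in $\epsilon_1^2,\dots,\epsilon_N^2$. Let $e_m^{kq}$ be the same polynomial with $\epsilon_k^2$ and $\epsilon_q^2$ omitted. We claim that

$$\sum_{k\ne q}d_{kq}^2\,e^{kq}_{m-1}\le\frac{m^2}{4}\,e_m,\qquad m=1,\dots,N-1.\tag{13}$$

To prove this, let $\Lambda(s)$ be the matrix of all $m\times m$ minors of $e^{s/2}D+e^{-s/2}S$. Choosing $m<N$ rows and $m$ columns selects a union of paths in the cycle, and such a graph has at most one perfect matching. Each nonzero minor is therefore a single product of $m$ bonds. It depends on $s$ through a factor $e^{s\eta}$ with $|\eta|\le m/2$. Consequently,

$$\|\Lambda'(0)\|_F^2\le\frac{m^2}{4}\|\Lambda(0)\|_F^2=\frac{m^2}{4}e_m .$$

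By the Cauchy–Binet formula these norms can be evaluated in the bases $U$ and $V$. There the matrix equals $\epsilon+s(d-\epsilon/2)+O(s^2)$. Take $k\ne q$ and a set $I$ of $m-1$ other indices. The minor with rows $I\cup\{k\}$ and columns $I\cup\{q\}$ has derivative $\pm d_{kq}\prod_{l\in I}\epsilon_l$. Keeping only these entries of $\Lambda'(0)$ proves Eq. (13).

**Cubic bound.** Fix $k\ne q$ and write $f_j=e_j^{kq}$, with $f_{-1}=f_{N-1}=0$. Let $m\ge1$ be the smallest integer with $f_m\le\epsilon_k\epsilon_qf_{m-1}$. Then $m\le N-1$, and $\epsilon_k\epsilon_qf_{m-2}\le f_{m-1}$ by minimality. It follows that

$$e_m=f_m+(\epsilon_k^2+\epsilon_q^2)f_{m-1}+\epsilon_k^2\epsilon_q^2f_{m-2}\le(\epsilon_k+\epsilon_q)^2f_{m-1}.$$

Hence $(\epsilon_k+\epsilon_q)^{-2}\le\sum_{m=1}^{N-1}e^{kq}_{m-1}/e_m$ for every pair. Equations (12) and (13) now give $g^2\chi\le\frac18\sum_{m=1}^{N-1}m^2$, which is Eq. (10).

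**Contribution of one octave.** Multiply Eq. (13) by $\omega^{2(N-m)}$, sum over $m$, and divide by $\prod_l(\omega^2+\epsilon_l^2)$. For every $\omega>0$ this yields

$$\sum_{k\ne q}\frac{\omega^2d_{kq}^2}{(\omega^2+\epsilon_k^2)(\omega^2+\epsilon_q^2)}\le\frac{N^2}{4}.\tag{14}$$

If the larger of $\epsilon_k$ and $\epsilon_q$ lies in $[\omega,2\omega]$, then $|\omega^2-\epsilon_k\epsilon_q|\le\omega(\epsilon_k+\epsilon_q)$. Therefore

$$(\omega^2+\epsilon_k^2)(\omega^2+\epsilon_q^2)=(\omega^2-\epsilon_k\epsilon_q)^2+\omega^2(\epsilon_k+\epsilon_q)^2\le2\omega^2(\epsilon_k+\epsilon_q)^2 .$$

Combining this with Eq. (14), we obtain

$$\frac12\sum_{\substack{k\ne q\\ \omega\le\max(\epsilon_k,\epsilon_q)\le2\omega}}\frac{d_{kq}^2}{(\epsilon_k+\epsilon_q)^2}\le\frac{N^2}{4}.\tag{15}$$

Each octave of the single-particle spectrum thus contributes at most $N^2/4$ to Eq. (12), however many modes it contains.

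The larger energy of a pair lies between $\epsilon_{N-1}\ge\Delta/4$ and $\|Z\|\le2\Omega$. This range is covered by at most $\log_2(16\Omega/\Delta)$ octaves, which proves Eq. (11).

## V. Largest susceptibility

For unrestricted couplings we find

$$\frac{N(N-1)(2N-1)}{96}\le\mathcal M(N,\infty)\le\frac{N(N-1)(2N-1)}{48}.\tag{16}$$

The lower bound exceeds the uniform peak value by the factor $(2N-1)/3$. For restricted couplings, Eq. (4) distinguishes three regimes:

| Modulation | Order of $\mathcal M(N,K)$ |
|---|---|
| $\ln K\le1/N$ | $N^2$ |
| $1/N\le\ln K\le N$ | $N^{5/2}\sqrt{\ln K}$ |
| $\ln K\ge N$ | $N^3$ |

The upper bound in Eq. (16) is Eq. (10). The upper bound in Eq. (4) combines Eq. (10) with a count of occupied octaves, given in Appendix A. Both lower bounds use the following consequence of Eq. (8): for any $\delta>0$,

$$\max_{0\le x\le\delta}g^2\chi\ge\frac{\|\operatorname{sgn}\mathsf A(\delta)-\operatorname{sgn}\mathsf A(0)\|_F^2}{16\,\delta^2}.\tag{17}$$

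**Unrestricted couplings.** Take

$$h_i=\rho^{\min(2i-1,\,2N-2i+2)},\qquad J_i=\rho^{\min(2i,\,2N-2i+1)},\qquad0<\rho\ll1 .\tag{18}$$

The bonds decrease geometrically on both sides of the site $a_1$, as in the rainbow chains of Refs. [12, 13]. The $j$-th bonds on the two sides have moduli $|t_j^\pm|=\rho^je^{\pm s_jx/2}$, where $s_j=(-1)^{j-1}$.

Appendix B, applied with $n=N$, shows that $\operatorname{sgn}\mathsf A(x)$ converges as $\rho\to0$ to a matrix $\Sigma(x)$. This matrix is parametrized by angles $\varphi_1,\dots,\varphi_{N-1}$, and the recursion (B3) gives $\tan\varphi_j=e^{-s_jjx}$. By Eq. (B4), the susceptibility of the limiting state is

$$\frac1{16}\|\partial_x\Sigma\|_F^2=\frac14\sum_{j=1}^{N-1}(\partial_x\varphi_j)^2=\frac1{16}\sum_{j=1}^{N-1}\frac{j^2}{\cosh^2(j\ln g)}.\tag{19}$$

At $g=1$ this equals $N(N-1)(2N-1)/96$. Letting first $\rho\to0$ and then $\delta\to0$ in Eq. (17) proves the lower bound in Eq. (16).

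**Restricted couplings.** Weak bonds can be produced from moderate ones, because two domain walls in the dimerization pattern interact exponentially weakly. We place $2n$ walls around the ring so that their interactions form a rainbow. The smallest interaction is $e^{-O(n)}$ and must be generated over a distance of about $N/n$, which is possible for $n^2\lesssim N\ln K$. A finite fraction of the resulting $n$ modes each contribute an amount of order $N^2$. Appendix C carries out this construction with error bounds and proves the lower bound in Eq. (4).

## VI. Discussion

**Sharpness of the transition.** The quantity $\sqrt\chi\,dg$ is the Fubini–Study line element. Every $K$-modulated ring therefore satisfies

$$|\langle\psi(g)|\psi(g')\rangle|\ge\cos\left(\sqrt{\mathcal M(N,K)}\,\left|\ln\frac{g'}{g}\right|\right)$$

as long as the argument is at most $\pi/2$. An appreciable change of the ground state requires a relative change of the field of order at least $N^{-3/2}$, or $N^{-5/4}$ at fixed $K$.

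In particular, $g^2\chi$ cannot grow as a stretched exponential in any ring (2). Such growth was suggested by numerical data for a related model [8]. That model is an XY chain with Gaussian fields that are shifted additively, so our result does not apply to it directly.

**Role of the gap.** By Eq. (11), reaching $g^2\chi\sim N^{5/2}$ requires $\ln(\Omega/\Delta)\gtrsim\sqrt N$. The gain over the uniform ring comes with a very small gap, so we make no claim about precision per unit preparation time.

**Origin of the ingredients.** The expansion of characteristic polynomials in matchings goes back to Heilmann and Lieb [14], and single-monomial minors underlie the perturbation theory of acyclic matrices [15]. The estimate for congruences in Appendix B is a version of Li's bound for the polar factor [16]. For open chains, that bound and a diagonal rescaling already imply $g^2\chi=O(N^3)$. The folding of a site-centred rainbow follows Ref. [13], and the wall modes are those of Ref. [17]. To our knowledge, Eqs. (4), (9)–(11), (15) and (16) are new.

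In summary, we have (i) identified the exact result of Ref. [4] as the equality case of a closed-form inequality for all Ising rings; (ii) located the largest possible susceptibility within a factor of two for every $N$; (iii) found its order for every modulation strength, including the exponent $5/2$ for bounded couplings; and (iv) shown that the gap enters the bound only logarithmically.

We have not closed the factor of two in Eq. (16), and we have not optimized the constants in Eq. (4). Whether the rainbow value is the exact supremum remains open.

## Appendix A: Upper bound for $K$-modulated rings

We choose units with $\Omega=1$ and set $u=N\ln K$.

**Number of low-energy modes.** The product

$$\prod_k(\omega^2+\epsilon_k^2)=\sum_{m=0}^N\omega^{2(N-m)}e_m$$

increases with each $J_i$ and each $h_i$. Indeed, $e_m$ is a sum of squared monomials for $m<N$, and $e_N=(\det Z)^2$.

Raise all $J_i$ to their maximum $\bar J$ and all $gh_i$ to their maximum $\bar h$. The product does not decrease, and $e_N$ grows by at most a factor $K^{2N}$. The resulting uniform ring has energies

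$$\bar\epsilon_\theta^2=(\bar J-\bar h)^2\cos^2\frac\theta2+(\bar J+\bar h)^2\sin^2\frac\theta2\ge\sin^2\frac\theta2,\qquad\theta=\frac\pi N,\frac{3\pi}N,\dots,\frac{(2N-1)\pi}N .$$

The identity $\prod_\theta(2\cosh z-2\cos\theta)=4\cosh^2(Nz/2)$ gives

$$\prod_\theta\left[1+\frac{\omega^2}{\sin^2(\theta/2)}\right]=\cosh^2(N\operatorname{arsinh}\omega)\le e^{2N\omega}.$$

For the original ring we conclude that

$$\sum_k\ln\left(1+\frac{\omega^2}{\epsilon_k^2}\right)\le2(u+N\omega).\tag{A1}$$

Put $y=\sqrt{1+u}$ and $\omega_0=y/N$. We split the sum (12) according to the larger energy of the pair.

**Larger energy at least $\omega_0$.** Every row and column of $d$ has norm at most $\|D\|\le1$. These pairs therefore contribute at most $\sum_{\epsilon_k\ge\omega_0}\epsilon_k^{-2}$. By Eq. (A1), at most $2(u+N\omega)/\ln2$ modes have energy up to $\omega$. Thus

$$\sum_{\epsilon_k\ge\omega_0}\frac1{\epsilon_k^2}\le\int_{\omega_0}^\infty\frac{4(u+N\omega)}{\omega^3\ln2}\,d\omega=\frac{2N^2}{\ln2}\left[2-\left(1-\frac1y\right)^2\right]<6N^2 .$$

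**Larger energy below $\omega_0$.** Suppose that exactly $\nu$ of the octaves $[2^{-j}\omega_0,2^{1-j}\omega_0)$, $j\ge1$, contain a mode. At $\omega=\omega_0$, a mode in the $j$-th octave contributes at least $(j-1)\ln4$ to Eq. (A1). Hence

$$\nu(\nu-1)\ln2\le2(y^2-1+y)\le\tfrac52y^2 ,$$

and so $\nu\le3y$. By Eq. (15), these pairs contribute at most $3yN^2/4$.

Adding the two parts gives $g^2\chi\le7N^2y$. Together with Eq. (10), this is the upper bound in Eq. (4).

## Appendix B: Rainbow rings

Let $\mathsf A$ be an invertible real symmetric matrix whose nonzero entries are the bonds of a cycle with $2n$ sites, $n\ge2$. Label the sites $0,\pm1,\dots,\pm(n-1),n$, with $-n$ identified with $n$. Let $t_j^\pm$ be the bond between $\pm(j-1)$ and $\pm j$. We call the span of the sites $\pm j$ level $j$, and we assume that

$$\max_\pm|t_{j+1}^\pm|\le r\min_\pm|t_j^\pm|\quad(1\le j<n),\qquad r\le\tfrac14 .\tag{B1}$$

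**Folding.** Let $z_0$ be the unit vector at site $0$. Given $z_{j-1}$, write the level-$j$ part of $\mathsf Az_{j-1}$ as $\tau_jp_j$, with $\tau_j\ge0$ and $p_j$ a unit vector. For $j<n$, let $z_j$ be $p_j$ rotated by $\pi/2$ within level $j$. Note that $\tau_j\ge\min_\pm|t_j^\pm|$ for $j<n$.

The vectors $z_0,\dots,z_{n-1},p_1,\dots,p_n$ form an orthonormal basis. We will show that

$$\|\operatorname{sgn}\mathsf A-\Sigma\|_F\le8r\sqrt n,\qquad\Sigma=\sum_{j=1}^n\left(z_{j-1}p_j^T+p_jz_{j-1}^T\right).\tag{B2}$$

For $0<j<n$, let $v_j$ be the level-$(j+1)$ part of $\mathsf Ap_j$. By Eq. (B1), $\|v_j\|\le\sqrt2\,r\tau_j$. Define

$$\mathsf A_0=\sum_{j=1}^n\tau_j\left(z_{j-1}p_j^T+p_jz_{j-1}^T\right),\qquad E=\sum_{j=1}^{n-1}\frac{v_jz_{j-1}^T}{\tau_j}.$$

Then $E\mathsf A_0=\sum_jv_jp_j^T$, and $E\mathsf A_0E^T=0$ because every $p_j$ is orthogonal to every $z_l$. This gives the exact factorization

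$$\mathsf A=\mathsf A_0+\sum_{j=1}^{n-1}\left(v_jp_j^T+p_jv_j^T\right)=(1+E)\mathsf A_0(1+E)^T .$$

In particular $\mathsf A_0$ is invertible, so $\tau_n>0$ and $\operatorname{sgn}\mathsf A_0=\Sigma$. The $v_j$ lie in different levels, whence $\|E\|\le\sqrt2\,r$ and $\|E\|_F\le r\sqrt{2n}$.

Along the path $\mathsf A_s=(1+sE)\mathsf A_0(1+sE)^T$, $0\le s\le1$, we have

$$\partial_s\mathsf A_s=G\mathsf A_s+\mathsf A_sG^T,\qquad G=E(1+sE)^{-1}.$$

By Eq. (7), each entry of $\partial_s\operatorname{sgn}\mathsf A_s$ in the eigenbasis has modulus at most $2\max(|G_{ab}|,|G_{ba}|)$. Therefore

$$\|\partial_s\operatorname{sgn}\mathsf A_s\|_F\le\sqrt8\,\|G\|_F\le2\sqrt8\,\|E\|_F\le8r\sqrt n .$$

Integrating over $s$ proves Eq. (B2).

**Angles.** For $0<j<n$, write the moduli of the components of $p_j$ at the sites $+j$ and $-j$ as $\cos\varphi_j$ and $\sin\varphi_j$. Set $\varphi_0=\pi/4$. The construction gives

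$$\tan\varphi_{j-1}\tan\varphi_j=|t_j^-/t_j^+| .\tag{B3}$$

Suppose that the bonds vary continuously with $x$, remain nonzero, and keep $\mathsf A$ invertible. Then the components of all $p_j$ and $z_j$ keep their signs. Different terms of $\Sigma$ occupy different blocks, so

$$\|\Sigma(x)-\Sigma(x')\|_F^2=4\sum_{j=1}^n\left(1-\cos\phi_{j-1}\cos\phi_j\right),\tag{B4}$$

where $\phi_j=\varphi_j(x)-\varphi_j(x')$ for $0<j<n$ and $\phi_0=\phi_n=0$.

## Appendix C: Lower bound for $K$-modulated rings

Throughout this appendix, $C$ and the constants implied by $O(\cdot)$ are absolute.

**Construction.** Fix $\gamma\ge1$ and an integer $n$ with $2\le n\le N$ and $N-n$ even. Write $N=\ell_1+\dots+\ell_n$, with positive odd $\ell_j=2m_j+1$ that differ by at most $2$. Then $N/(3n)\le\ell_j\le3N/n$. Put $c_j=\ell_1+\dots+\ell_j$ and $c_0=0$.

Label the sites of the cycle by integers modulo $2N$, with $(0,1)$ a field bond. The $2n$ sites $\pm c_j$ will be called walls. On each of the two arcs from $\pm c_{j-1}$ to $\pm c_j$, give the successive bonds at $x=0$ the moduli

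$$e^{-\mu_j},\,1,\,e^{-\mu_j},\,\dots,\,1,\,e^{-\mu_j},\qquad\mu_j=\frac{\gamma(n+j)}{m_j+1}.$$

This specifies all $J_i$ and $h_i$. The $\mu_j$ are within a factor $4$ of each other, and $\mu_j\le12\gamma n^2/N$. The ring is therefore $K$-modulated whenever

$$12\gamma n^2\le N\ln K .\tag{C1}$$

We set $L=1+1/\min_j\mu_j$ and consider $0\le x\le1/N$.

On the $j$-th arc, changing $x$ multiplies the weak bonds by $e^{\sigma x/2}$ and the strong bonds by $e^{-\sigma x/2}$. Here $\sigma=\pm s_j$ on the two sides of the ring, with $s_j=(-1)^{j-1}$, because every $\ell_j$ is odd.

**Reduction to the walls.** Let $\mathsf A_I$ be the restriction of $\mathsf A$ to the sites that are not walls. It is a direct sum of paths with $2m_j$ sites that begin and end with a strong bond.

The nonzero entries of the inverse of such a block have moduli $e^{-\mu_ji+\sigma x(i+1/2)}$, $0\le i<m_j$. Each $i$ occurs at most once in a row. Bounding the norm by the largest row sum gives

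$$\|\mathsf A_I^{-1}\|\le2L .\tag{C2}$$

For the wall $\pm c_j$, let $w_{\pm j}$ be the vector that equals $1$ there, vanishes on the other walls, and satisfies $\mathsf Aw_{\pm j}=0$ away from the walls. On an adjacent arc with index $l$, it vanishes at odd distances from the wall. At distance $2i$, $1\le i\le m_l$, it has modulus $e^{(-\mu_l+\sigma x)i}$.

These vectors have disjoint supports. We have

$$\sum_{i=0}^{m_l}e^{-2\mu_li}=\frac{1-e^{-2\gamma(n+l)}}{1-e^{-2\mu_l}},$$

and $x$ changes each component by a factor $1+O(1/n)$. It follows that

$$L/C\le\|w_{\pm j}\|^2\le CL .$$

Let $W(x)$ be the isometry whose columns are the normalized $w_{\pm j}$. Each column changes by $O(1/n)$, so

$$\|W(x)-W(0)\|_F=O(n^{-1/2}).\tag{C3}$$

The matrix $\tilde{\mathsf A}=W^T\mathsf AW$ describes a cycle of $2n$ sites with bonds

$$|t_j^\pm|=\frac{e^{-\gamma(n+j)\pm s_jx\ell_j/2}}{\|w_{\pm(j-1)}\|\,\|w_{\pm j}\|}.\tag{C4}$$

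It satisfies the ratio condition in Eq. (B1) with $r=Ce^{-\gamma}$, and $\|\tilde{\mathsf A}\|_F\le Ce^{-\gamma n}/L$. Up to the normalization of the columns, $\tilde{\mathsf A}$ is the Schur complement of $\mathsf A_I$. It is therefore invertible, and

$$\mathsf A^{-1}=\mathsf A_I^{-1}+W\tilde{\mathsf A}^{-1}W^T,$$

where $\mathsf A_I^{-1}$ is extended by zero to the walls.

Let $\xi$ be a unit eigenvector of $\tilde{\mathsf A}$ with eigenvalue $\lambda$. By Eq. (C2), $\|(\mathsf A^{-1}-\lambda^{-1})W\xi\|\le2L$. The component of $W\xi$ along the eigenvectors of $\mathsf A$ with sign opposite to $\lambda$ thus has norm at most $2L|\lambda|$. Summing the squares over an orthonormal eigenbasis gives

$$\|(\operatorname{sgn}\mathsf A)W-W\operatorname{sgn}\tilde{\mathsf A}\|_F\le4L\|\tilde{\mathsf A}\|_F=O(e^{-\gamma n}).\tag{C5}$$

**Change of the state.** Equations (B3) and (C4) are solved by

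$$\tan\varphi_j=\frac{\|w_{j}\|}{\|w_{-j}\|}\,e^{-s_jxc_j},\qquad0<j<n .$$

At $x=0$, reflection symmetry gives $\varphi_j=\pi/4$. At $x=1/N$ and for $n/2\le j<n$,

$$|\ln\tan\varphi_j|\ge\frac{c_j}{N}-O(1/n)\ge\frac16-O(1/n).$$

By Eq. (B4), there is an absolute constant $c_*>0$, independent of $\gamma$, such that for all sufficiently large $n$

$$\|\Sigma(1/N)-\Sigma(0)\|_F\ge c_*\sqrt n .$$

Multiplying a matrix on the right by the isometry $W(0)$ cannot increase its Frobenius norm. Equations (B2), (C3) and (C5) then give

$$\|\operatorname{sgn}\mathsf A(1/N)-\operatorname{sgn}\mathsf A(0)\|_F\ge(c_*-16r)\sqrt n-O(n^{-1/2})-O(e^{-\gamma n}).$$

Now fix $\gamma$ so that $r\le\min(1/4,c_*/64)$. There is an absolute $n_0$ such that the right-hand side is at least $c_*\sqrt n/2$ for $n\ge n_0$. By Eq. (17),

$$\max_{0\le x\le1/N}g^2\chi\ge\frac{c_*^2}{64}\,N^2n .$$

**Choice of $n$.** Take the largest $n\le N$ that satisfies Eq. (C1) and has the parity of $N$. If $n\ge n_0$, then $n$ is at least an absolute constant times $\min\{N,\sqrt{1+N\ln K}\}$, and the lower bound in Eq. (4) follows.

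If there is no such $n\ge n_0$, that minimum is bounded by an absolute constant. The uniform ring at $g=1$, for which $g^2\chi=N(N-1)/32$, then gives the lower bound after decreasing $c$ if necessary.
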